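\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\R{\mathbb R}
\def\LL{\mathbb L}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\cpi{\boldsymbol\pi}
\def\heat{(\partial_t+\tfrac12\Delta)}
\newcommand{\stat}[2]{\medskip\textbf{#1}\ {\itshape #2}\medskip}
\def\pf{\textbf{Proof.}\ }
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{\bf Optimal Real-Time Detection of Drifting \\ Brownian Coordinates in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
A Brownian particle moves in $N$ dimensions with an unknown drift vector taken from a finite list. For instance, $k$ unknown coordinates may be drifting. An observer who pays for time and for errors has to identify the drift. We solve the Bayesian problem for every dimension, list of drifts, prior and matrix of positive error losses: the optimal stopping surfaces are the unique convex solution to a system of nonlinear Fredholm equations. No non-degeneracy of the posterior process is assumed. When the loss from an error depends only on the true drift, the surfaces are strictly convex, and with three or more hypotheses they are non-monotone in every variable. For one drifting coordinate they have positive curvature, and we find the critical H\"older exponent of the gradient of the Bayes risk on the closed simplex. For several drifting coordinates smooth fit can fail. The case $k=1$ and $N=3$ was solved by Ernst, Peskir and Zhou.
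\end{quote}

\section{Introduction}

Suppose that we watch a Brownian particle in $N$ dimensions, knowing that $k$ of its coordinates have a given non-zero drift but not knowing which ones. More generally, suppose that its drift is one of finitely many known vectors. Observation costs a fixed amount per unit of time, and a wrong final answer incurs a loss. In this paper we find the rule that minimises the expected total cost under an arbitrary prior, and we describe its shape.

Problems of this kind originate with Wald \cite{Wa}, and for two drifts the solution is classical (see \cite{Sh} and \cite[Section 21]{PS}). Ernst, Peskir and Zhou \cite{EPZ} solved the case of one drifting coordinate among three. They showed that the stopping boundaries are non-monotone curves along which smooth fit holds, and they characterised these curves by a free-boundary problem and by Fredholm equations \cite[Theorems 18 and 19]{EPZ}. Their arguments use the symmetry of the problem, the ellipticity of the generator, and the fact that the state space is a plane region.

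The other closest work is that of Caffarelli and Friedman \cite{CF1}. They studied $n+1$ drifts in $n$ dimensions through a variational inequality, and treated other dimensions by probabilistic methods. Analyticity of the free boundary in the elliptic case goes back to their paper, and convexity of Bayes stopping sets goes back to \cite{ABG}. We claim neither as new. For a one-dimensional observation, integral equations were derived in \cite{ZS} for three hypotheses and large times, and in \cite{EV} and \cite{JPPZ} for two composite hypotheses. Structural results for independent coordinates are given in \cite{EW}, and hypoellipticity of the posterior generator is examined in \cite{BW}. The companion quickest detection problem has been solved in all dimensions, in \cite{EP} for one drifting coordinate and in \cite{EMP} for several. The latter solution rests on hypoellipticity. This tool is not available for testing $k$ coordinates among $N$ when $1<k<N-1$, since the posterior then stays on a surface of dimension $N-1$ in a simplex of dimension $\binom Nk-1$.

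We determine how much of the solution in \cite{EPZ} holds for an arbitrary finite list of drifts. Call the losses \emph{simple} if the loss from an error depends only on the true drift, as it does in \cite{EPZ}.

\begin{itemize}
\item[(a)] For all drifts and losses, the stopping surfaces are the unique convex solution to a free-boundary problem and to a system of Fredholm equations. For affinely independent drifts, uniqueness holds without convexity (Theorems 13 and 14).
\item[(b)] For all drifts and simple losses, the surfaces are strictly convex. With three or more hypotheses they first decrease and then increase in each variable (Theorems 8 and 10). For affinely independent drifts and arbitrary losses, all principal curvatures are positive (Theorem 11).
\item[(c)] Smooth fit always holds in the directions of the noise. It holds in all directions for all losses exactly when the drifts are affinely independent. It can fail for $k$ drifting coordinates among $2k$ with the loss function of \cite{EPZ} (Theorems 6 and 7).
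\item[(d)] For one drifting coordinate in any dimension, we find the critical H\"older exponent of the gradient of the Bayes risk on the closed simplex (Theorem 12).
\end{itemize}

Positive curvature, uniqueness without convexity, and (d) strengthen the results of \cite{EPZ} also in three dimensions. There the exponent in (d) is explicit. We do not decide whether the critical exponent is attained, nor do we find the smallest $k$ and $N$ for which smooth fit fails with the loss function of \cite{EPZ}.

\section{Outline of the paper}

Sections 3 and 4 state the problem and reduce it to optimal stopping of the unnormalised posterior. Section 5 compares the performance of one rule under different hypotheses. These comparisons take the place of ellipticity and symmetry in what follows. Section 6 deals with smooth fit, Section 7 with non-monotonicity, and Section 8 with strict convexity and curvature. Section 9 gives the optimal regularity of the risk. The free-boundary problem and the integral equations are treated in Sections 10 and 11, which depend only on Sections 3--5 and Proposition 4.

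\section{Formulation of the problem}

1.\ Let $\mu_0,\dots,\mu_n$ be distinct vectors in $\R^N$ with $n\ge1$. We observe
\begin{equation}
X_t=\mu_\theta\,t+B_t ,
\end{equation}
where $B$ is a standard Brownian motion in $\R^N$ and $\theta\in\{0,\dots,n\}$ is independent of $B$. Let $Q=[0,\infty)^{n+1}$, and let $S\subset Q$ be the probability simplex with vertices $e_0,\dots,e_n$. We write $Q^\circ$ and $S^\circ$ for the subsets on which all coordinates are positive. Under $\PP_i$ we have $\theta=i$, and $\PP_\pi=\sum_i\pi_i\PP_i$ for $\pi\in S$. The circle constant is written $\cpi$.

\medskip
2.\ A \emph{rule} $(\tau,d)$ consists of a stopping time $\tau$ of $X$ and an $\mathcal F^X_\tau$-measurable decision $d\in\{0,\dots,n\}$. We require $\EE_i\tau<\infty$ for all $i$, which by truncation does not affect the infimum below. Fix costs $h_i>0$ and losses $c_{ia}$, with $c_{ii}=0$ and $c_{ia}>0$ for $a\ne i$. The \emph{risk vector} $R$ of a rule and the Bayes risk $V$ are
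\begin{equation}\label{risk}
R_i=h_i\,\EE_i\tau+\sum_a c_{ia}\PP_i(d=a),\qquad V(y)=\inf_{(\tau,d)}\,y\cdot R\quad(y\in Q).
\end{equation}
The problem is to find $V(\pi)$ and a minimising rule for each $\pi\in S$.

The function $V$ is concave and homogeneous. Throughout, this means positively homogeneous of degree one. It is upper semicontinuous as an infimum of linear functions, and lower semicontinuous as a finite concave function on a polyhedron. Hence it is continuous on $Q$.

\medskip
3.\ The losses are \emph{simple} if $c_{ia}=c_i$ for all $a\ne i$. In the \emph{$(k,N)$ problem} the drifts are the vectors with $k$ entries equal to $\mu>0$ and the rest equal to $0$, all $h_i$ equal $1$, and the losses are simple with $c_i=c$. The problem of \cite{EPZ} is the $(1,3)$ problem. The letter $K$ denotes a finite positive constant that may change from line to line. Unless a point has been fixed, it does not depend on the prior or the rule.

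\section{Measure change}

1.\ Let $\PP$ be the measure under which $X$ has no drift. Multiplying vectors coordinatewise, set
\begin{equation}
\ell_i(t,x)=e^{\mu_i\cdot x-|\mu_i|^2t/2},\qquad Y^y_t=y\,\ell(t,X_t)\quad(y\in Q).
\end{equation}
The density of $\PP_i$ with respect to $\PP$ on $\mathcal F^X_t$ is $\ell_i(t,X_t)$. The posterior $\varPi_t$ under $\PP_\pi$ is therefore $Y^\pi_t$ divided by the sum of its coordinates. It is a strong Markov process and a bounded martingale, and $\varPi_t\to e_\theta$ as $t\to\infty$. For homogeneous $F\ge0$ and bounded stopping times $\sigma$ we have
\begin{equation}\label{change}
\EE_\pi F(\varPi_\sigma)=\EE F(Y^\pi_\sigma),\qquad
\EE_\pi\!\int_0^\sigma\! F(\varPi_t)\,dt=\EE\!\int_0^\sigma\! F(Y^\pi_t)\,dt .
\end{equation}
This is a symmetric form of the measure change in \cite[Section 4]{EPZ}.

\medskip
2.\ Put $H(y)=\sum_ih_iy_i$, $M_a(y)=\sum_ic_{ia}y_i$ and $M=\min_aM_a$. Conditioning on $\mathcal F^X_\tau$ gives
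\begin{equation}\label{osp}
V(\pi)=\inf_\tau\EE_\pi\Big[\int_0^\tau H(\varPi_t)\,dt+M(\varPi_\tau)\Big].
\end{equation}
Define the cones $D_a=\{V=M_a\}$, $D=\bigcup_aD_a$ and $C=Q\setminus D$, and let
$\tau_y=\inf\{t\ge0\mid Y^y_t\in D\}$. We use two facts from general optimal stopping theory (see \cite[Chapter 3]{Sh} and \cite[Section 2]{PS}). First, the process
\begin{equation}\label{sub}
V(Y^y_t)+\int_0^tH(Y^y_s)\,ds
\end{equation}
is a $\PP$-submartingale, and it is a martingale when stopped at $\tau_y$. Second, provided that $\tau_y$ is finite, it is optimal to stop at $\tau_y$ and to choose an $a$ with $Y^y_{\tau_y}\in D_a$. Lemma 3 shows that $\tau_y$ has finite means. We denote the risk vector of this rule by $R^y$. Thus $V(z)\le z\cdot R^y$ for all $z$, with equality at $z=y$.

\medskip
3.\ The generator of $Y$ is $\LL=\frac12\sum_{i,j}(\mu_i\cdot\mu_j)\,y_iy_j\,\partial^2_{ij}$, and
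$\heat[F(y\ell)]=(\LL F)(y\ell)$ for smooth $F$. The function $V$ does not change if all drifts are translated by one vector, or if $X$ is projected onto the span of the differences $\mu_i-\mu_j$. When convenient we may therefore assume that the drifts affinely span $\R^N$ and choose the origin freely.

\section{Properties of the optimal stopping boundaries}

1.\ We begin with a form of Wald's information inequality.

\stat{Lemma 1.}{For a rule $(\tau,d)$, an index $j$ and $\pi\in S$, let $Z=\sum_i\pi_i\ell_i(\tau,X_\tau)/\ell_j(\tau,X_\tau)$. Then
\begin{align}
&\EE_j(Z-1-\log Z)\le K\,\EE_j\tau, \label{info}\\
&\PP_i(E)\le2\,\PP_j(E)+K\,\EE_j\tau\quad\text{for all $i$ and all }E\in\mathcal F^X_\tau. \label{info2}
\end{align}}

\pf We have $\EE_jZ=1$ because $\tau$ is finite under every $\PP_i$. Jensen's inequality and Wald's identity give $-\EE_j\log Z\le\frac12\sum_i\pi_i|\mu_i-\mu_j|^2\,\EE_j\tau$. This proves \eqref{info}. For \eqref{info2} take $\pi=e_i$, and use $\PP_i(E)=\EE_j(Z\one_E)$ together with $Z\le2+2(Z-1-\log Z)$. \qed

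We write $y_{-a}$ for $y$ with its $a$-th coordinate removed.

\stat{Proposition 2.}{We have $D_a=\{y\in Q\mid y_a\ge b_a(y_{-a})\}$, where
\begin{equation}\label{b}
b_a(y_{-a})=0\vee\sup\ \sum_{i\ne a}y_i\,\frac{c_{ia}-R_i}{R_a}
\end{equation}
and the supremum is over all rules with $R_a>0$. The function $b_a$ is convex, homogeneous, positive on the coordinate axes away from the origin, and at most $K\sum_{i\ne a}y_i$.}

\pf A point $y$ lies in $D_a$ if and only if $y_aR_a\ge\sum_{i\ne a}y_i(c_{ia}-R_i)$ for every rule. By \eqref{info2} we have $c_{ia}-R_i\le c_{ia}\PP_i(d\ne a)\le KR_a$. So rules with $R_a=0$ impose no condition, and we obtain \eqref{b} and the upper bound. Finally $e_i\notin D_a$ for $i\ne a$, since $V(e_i)=0<c_{ia}$. \qed

2.\ The expected duration of an optimal rule has the same order under all hypotheses, uniformly in the prior.

\stat{Lemma 3.}{There is $T<\infty$ such that, for all $y\in Q$ and all integers $q\ge0$, the event $\{\tau_y>qT\}$ has probability at most $2^{-q}$ under $\PP$ and under every $\PP_i$. For all $i,j$, all $y$ and all finite stopping times $\tau$ we have
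\begin{align}
&\EE_i\big[1\wedge(\tau+|X_\tau|^2)\big]\le K\,\EE_j\tau, \label{move}\\
&\EE_i\tau_y\le K\,\EE_j\tau_y . \label{comp}
\end{align}
Moreover, each $b_a$ is Lipschitz on $[0,\infty)^n$.}

\pf By Proposition 2 the set $D$ contains a neighbourhood in $S$ of every vertex. So each point of $C$ has two positive coordinates whose log-ratio lies in $[-K,K]$. Under any of the measures in question, the log-ratio of two positive coordinates of $Y^y_T$ is Gaussian with variance at least $T/K$. Hence $Y^y_T\in C$ has probability at most $K/\sqrt T$. For large $T$ this is at most $\frac12$, and the Markov property gives the first claim.

Let $\sigma=\inf\{t\mid t+|X_t|^2\ge1\}$ and $\rho=\tau\wedge\sigma$. On $\mathcal F^X_\sigma$ all densities $d\PP_i/d\PP$ lie between $1/K$ and $K$. Therefore
\[
\EE_i\big[\rho+|X_\rho|^2\big]\le K\,\EE\big[\rho+|X_\rho|^2\big]=K(1+N)\,\EE\rho\le K^2(1+N)\,\EE_j\tau .
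\]
This implies \eqref{move}. It also bounds $\EE_i\rho$ and $\PP_i(\tau>\sigma)$ by $K\EE_j\tau$. For $\tau=\tau_y$ the strong Markov property gives $\EE_i\tau\le\EE_i\rho+2T\,\PP_i(\tau>\sigma)$, and \eqref{comp} follows.

The supremum in \eqref{b} may be restricted to the optimal risk vectors $R^z$ with $z\in Q$. For these, \eqref{info2} and \eqref{comp} give $|c_{ia}-R_i|\le h_i\EE_i\tau+K\PP_i(d\ne a)\le KR_a$. So $b_a$ is a supremum of linear functions with bounded coefficients. \qed

\section{Smooth fit}

1.\ We first show that the fit is always smooth in the directions in which the observation moves the posterior. The space $W^{1,2}_p$ consists of functions with one derivative in $t$ and two derivatives in $x$ in $L^p$.

\stat{Proposition 4.}{For $y\in Q$, the function $v(t,x)=V(y\ell(t,x))$ belongs to $W^{1,2}_{p,\rm loc}(\R\times\R^N)$ for all $p<\infty$, and
\begin{equation}\label{pde}
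\heat v=-(H\one_C)(y\ell)\quad\text{almost everywhere.}
\end{equation}
The gradient $\nabla_xv$ is continuous, and it equals $\nabla_x[M_a(y\ell)]$ wherever $y\ell\in D_a$.}

\pf The submartingale property of \eqref{sub}, and Jensen's inequality for the concave function $V$, give
\[
-sH(y\ell(t,x))\le\EE\,v(t+s,x+X_s)-v(t,x)\le0 .
\]
Divide by $s$ and let $s\downarrow0$. Then $-H(y\ell)\le\heat v\le0$ in the sense of distributions. Interior $L^p$ estimates for the heat equation \cite[Chapter VII]{Li} and the Sobolev embedding give the stated regularity.

On the open set $\{y\ell\in C\}$, equation \eqref{pde} follows from the martingale property of \eqref{sub}. On $\{y\ell\in D_a\}$ the non-negative function $M_a(y\ell)-v$ vanishes. Its spatial gradient therefore vanishes everywhere on this set, and its remaining derivatives vanish almost everywhere on it. Since $\heat M_a(y\ell)=0$, the proof is complete. \qed

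For simple losses we have $M_a(y)=\sum_ic_iy_i-c_ay_a$. Call $a$ a \emph{leader} at $y\ne0$ if $c_ay_a=\max_ic_iy_i$, and let $\Sigma$ be the set of points with at least two leaders.

\stat{Corollary 5.}{For simple losses we have $\Sigma\subset C$. If $a$ is a leader at $z$, then
\begin{equation}\label{Ra}
R^z_a\le K\,\EE_j\tau_z\quad\text{for every }j .
\end{equation}}

\pf If $y\in D$ had two leaders $a$ and $b$, then $y\in D_a\cap D_b$. Proposition 4 at $(t,x)=(0,0)$ would give $c_ay_a(\mu_a-\mu_b)=0$, which is false. Thus the compact sets $D_b\cap S$ with $b\ne a$ are at a positive distance from the set where $a$ is a leader. It follows that $\tau_z+|X_{\tau_z}|^2\ge1/K$ on $\{d\ne a\}$. Now \eqref{Ra} follows from \eqref{move} and \eqref{comp}. \qed

2.\ In \cite[Corollary 15]{EPZ} the value function is $C^1$ in all directions. The next result shows when this is guaranteed.

\stat{Theorem 6.}{If the drifts are affinely independent, then $V\in C^1(Q^\circ)$ and the sets $D_a\cap Q^\circ$ are pairwise disjoint. If the drifts are affinely dependent, then there are losses for which both conclusions fail.}

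\pf In the independent case the map $(s,x)\mapsto e^s\ell(0,x)$ is a submersion onto $Q^\circ$. So Proposition 4 and homogeneity give $V\in C^1(Q^\circ)$. Since $V\le M_a$, we have $\nabla V=\nabla M_a$ on $D_a\cap Q^\circ$, and these gradients are distinct.

In the dependent case choose $\lambda\ne0$ with $\sum_i\lambda_i=0$ and $\sum_i\lambda_i\mu_i=0$. Choose $a,b$ with $\lambda_a<0<\lambda_b$, and let $\pi$ be uniform. Set
\[
c_{ia}=\eps\big(\lambda_i^++\one(i\ne a,b)\big),\qquad c_{ib}=\eps\big(\lambda_i^-+\one(i\ne a,b)\big).
\]
Let all other off-diagonal losses equal $\eps K_0$, with $K_0$ so large that $M=M_a\wedge M_b$ near $\pi$. Then $M_a-M_b=\eps\,\lambda\cdot y$, and $\lambda\cdot\ell(t,x)=O(t+|x|^2)$ near the origin. Hence
\[
0\le(M_a-M)(\varPi_t)\le\eps K\big[1\wedge(t+|X_t|^2)\big]
\]
with $K$ independent of $\eps$. By \eqref{move} we get $\EE_\pi M(\varPi_\tau)\ge M_a(\pi)-\eps K\EE_\pi\tau$. For small $\eps$ it is therefore optimal to stop at once in \eqref{osp}, so that $\pi\in D_a\cap D_b$. As $V\le M_a\wedge M_b$, the function $V$ is not differentiable at $\pi$. \qed

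3.\ In this example the losses were chosen for the purpose, and $V$ inherits a corner of $M$. Smooth fit also fails for the loss function of \cite{EPZ}, at a point where $M$ is smooth.

\stat{Theorem 7.}{For every sufficiently large $k$ there is $c>0$ with the following property. In the $(k,2k)$ problem there are $a$ and $\pi\in D_a\cap S$ such that $M=M_a$ near $\pi$, while $s\mapsto V(\pi+se_a)$ is not differentiable at $s=0$.}

\pf By scaling we take $\mu=1$. The hypotheses are the $k$-element sets $I\subset\{1,\dots,2k\}$. Let $\mathcal P\subset S$ be the closure of the set of priors with $\pi_I$ proportional to $\prod_{i\in I}r_i$ for some $r_i>0$. A posterior started in $\mathcal P$ stays in $\mathcal P$. Write $\|\pi\|=\max_I\pi_I$ and $\sigma=\inf\{t\mid\|\varPi_t\|\ge\frac12\}$. We indicate the dependence on $c$ by writing $V^{(c)}$ and $D^{(c)}$.

\smallskip
1.\ \emph{If $c\ge7\log k$, $\pi\in\mathcal P$ and $\pi_J=\frac12$, then $\pi\notin D^{(c)}$.} Let $p_m$ be the prior probability that $|\theta\setminus J|=m$. The ratio $p_m/p_0$ is the product of the $m$-th elementary symmetric polynomials of $(1/r_i)_{i\in J}$ and of $(r_i)_{i\notin J}$. So $p_m/p_0\le(p_1/p_0)^m/m!$, and this inequality passes to the closure. Summing over $m$ gives $p_1\ge\frac12\log2>\frac13$.

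Observe until $T=2.2\log k$. Declare $i\in J$ to be drifting if $X^i_T>0.04\,T$, and declare $i\notin J$ to be drifting if $X^i_T>0.96\,T$. If this does not produce $k$ coordinates, decide arbitrarily. When $|\theta\setminus J|\le1$, the probability of error is at most
\[
2k\,e^{-(0.96)^2T/2}+2\,e^{-(0.04)^2T/2},
\]
which tends to zero as $k\to\infty$. For large $k$ the risk is thus at most $2.2\log k+c(\frac12-\frac13+o(1))<c/2=M(\pi)$.

\smallskip
2.\ \emph{If $c=7\log k$, then $\mathcal P\cap D^{(c)}$ contains a point with $\|\pi\|\le\frac12$.} Otherwise $\tau_\pi\ge\sigma$ for the uniform prior $\pi$. Let $T=7.5\log k$. Since $\|\varPi\|$ is a submartingale, $\PP_\pi(\sigma\le T)\le2\,\EE_\pi\|\varPi_T\|$. The last expectation is the probability that the $k$ largest coordinates of $X_T$ are the drifting ones. This is the probability that $G+G'<\sqrt T$, where $G$ and $G'$ are independent maxima of $k$ standard normal variables. It tends to zero, because $(G+G')/\sqrt{8\log k}\to1$ in probability. Hence $V(\pi)\ge\EE_\pi\sigma\ge(7.5-o(1))\log k>c$, which is impossible.

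\smallskip
3.\ Consider the pairs $(c,\pi)$ with $c\ge7\log k$, $\pi\in\mathcal P\cap D^{(c)}$ and $\|\pi\|\le\frac12$. This set is non-empty by Step 2. It is closed, since $|V^{(c)}-V^{(c')}|\le|c-c'|$ on $S$. It is bounded, since a rule of fixed duration with error probabilities below $\frac14$ has risk below $c/2$ for large $c$. Take a pair $(c,\pi)$ with the largest $c$, and let $\pi\in D_a^{(c)}$. By Step 1 we have $\|\pi\|<\frac12$, so that $\EE_a\sigma>0$.

For $c'>c$, the optimal rule from $\pi$ does not stop before $\sigma$. Its risk vector therefore has $R_a\ge\EE_a\sigma$, and
\[
V^{(c')}(\pi-se_a)\le V^{(c')}(\pi)-s\,\EE_a\sigma\qquad(0\le s\le\pi_a).
\]
Let $c'\downarrow c$. The left derivative of $s\mapsto V^{(c)}(\pi+se_a)$ at zero is then at least $\EE_a\sigma$, while the right derivative is zero by Proposition 2. Finally, $M=M_a$ near $\pi$ by Corollary 5. \qed

The support of a prior in $\mathcal P$ consists of all sets that contain certain coordinates and avoid certain others. (Scale the $k$-th largest $r_i$ to one and pass to a subsequence.) After these coordinates are deleted, $\pi$ is an interior point of the simplex in some $(k',N')$ problem.

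\section{Non-monotonicity of the optimal stopping boundaries}

In the $(1,3)$ problem, our $b_1(1,\varphi)$ is the curve called $b_2(\varphi)$ in \cite{EPZ}. Its initial decrease produces the `belly' found in \cite[Section 10]{EPZ}. The reason for it turns out to be general. If a very unlikely hypothesis is true, the observer pays for the time but almost never accepts that hypothesis. Raising its weight therefore favours stopping.

\stat{Theorem 8.}{Let the losses be simple and $n\ge2$. There are $\delta,\kappa>0$ with the following property. Let $j\ne a$, and fix the coordinates $y_i$ with $i\ne a,j$, not all zero. Then
\begin{equation}
y_j\mapsto b_a(y_{-a})+\kappa y_j\quad\text{is non-increasing on}\quad\Big[0,\ \delta\sum_{i\ne a,j}y_i\Big],
\end{equation}
while $b_a(y_{-a})\to\infty$ as $y_j\to\infty$.}

\pf By Corollary 5 we have $c_ab_a(y_{-a})>\max_{i\ne a}c_iy_i$, which gives the last claim. Take $y_j>0$ in the stated interval. Define $z$ by $z_{-a}=y_{-a}$ and $z_a=b_a(y_{-a})-\eps$. For small $\eps>0$ we have $z\in C$, and $a$ is the leader at $z$. Let $\pi\in S$ be proportional to $z$, so that $\pi_j\le\delta$. Let $(\tau,d)$ be the optimal rule for $z$, with risk vector $R$.

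On $\{d=j\}$ the index $j$ is a leader at $\varPi_\tau$, so $\varPi^j_\tau\ge1/K$. The variable $Z$ in Lemma 1 equals $\pi_j/\varPi^j_\tau$, and so $Z\le K\delta$ on this event. Since $Z-1-\log Z\ge0$, inequality \eqref{info} gives
\[
\big(-\log(K\delta)-1\big)\,\PP_j(d=j)\le K\,\EE_j\tau .
\]
If $\delta$ is small enough, this and \eqref{Ra} give
\[
c_j-R_j=c_j\PP_j(d=j)-h_j\EE_j\tau\le-\tfrac12h_j\EE_j\tau\le-\kappa R_a
\]
with $\kappa>0$ independent of $z$. Also $R_a>0$, and $z\cdot R\le M_a(z)$ means that $\sum_{i\ne a}y_i(c_i-R_i)\ge z_aR_a$. Let $y'$ be obtained from $y$ by lowering $y_j$ to $y_j'$. Inserting $R$ in \eqref{b} we find
\[
b_a(y'_{-a})\ge b_a(y_{-a})-\eps+\kappa(y_j-y_j').
\]
It remains to let $\eps\downarrow0$. \qed

Together with Theorem 10 below, this shows that in each variable $b_a$ decreases strictly to a unique minimum and then increases strictly.

\section{Curvature of the optimal stopping boundaries}

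1.\ Proposition 17 of \cite{EPZ} excludes a flat piece at the tip of the belly. We now exclude all flat pieces, for arbitrary drifts. For $\eta\in(-1,1)^{n+1}$ consider the second difference
\begin{equation}\label{w}
w_\eta(y)=2V(y)-V(y+\eta y)-V(y-\eta y)\ \ge\ 0 .
\end{equation}
It vanishes exactly when $V$ is linear on the segment joining $y\pm\eta y$. In that case the optimal rule for $y$ is also optimal for $y\pm\eta y$.

\stat{Lemma 9.}{Let the losses be simple. If $y\in\Sigma\cap Q^\circ$ and $w_\eta(y)=0$, then all $\eta_i$ are equal.}

\pf We may assume that the drifts affinely span $\R^N$. Put $\omega(t,x)=w_\eta(y\ell(t,x))$, and define
\[
O=\{y\ell\in C\},\qquad O^\pm=\{(y\pm\eta y)\ell\in C\},\qquad \Sigma_t=\{x\mid y\ell(t,x)\in\Sigma\}.
\]
Write $O_t$ and $O^\pm_t$ for the sections at time $t$. By Corollary 5 we have $\Sigma_t\subset O_t$. By \eqref{pde} and the linearity of $H$,
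\begin{equation}\label{super}
\heat\omega=-\sum_\pm H((y\pm\eta y)\ell)\,\one_{O\setminus O^\pm}\le0\quad\text{on }O .
\end{equation}
The strong maximum principle gives the following \emph{propagation property}. If $\omega$ vanishes at $(t,x)\in O$, then it vanishes at all nearby points $(t',x')$ with $t'\ge t$.

\smallskip
1.\ Call $i$ and $j$ \emph{neighbours} if $z=(\mu_i+\mu_j)/2$ is strictly closer to $\mu_i$ and $\mu_j$ than to any other drift. For neighbours choose $x_0$ with $c_iy_i\ell_i(0,x_0)=c_jy_j\ell_j(0,x_0)$. Then $x_0+zt\in\Sigma_t$ for large $t$. After normalisation, $y\ell(t,x_0+zt)$ converges to a point $p\in\Sigma$ on the edge joining $e_i$ and $e_j$.

Suppose that $\omega(t,x_0+zt)=0$ for large $t$. Then $w_\eta(p)=0$. The restriction of $V$ to the quadrant spanned by $e_i$ and $e_j$ is homogeneous and satisfies $\LL V=-H\ne0$ near $p$. So the only null direction of its Hessian at $p$ is the radial one, and we conclude that $\eta_i=\eta_j$.

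\smallskip
2.\ Let $N\ge2$. The set $\Sigma_t$ is the union of the boundaries of the full-dimensional cells on which $x\mapsto\max_i\log(c_iy_i\ell_i(t,x))$ is affine. Each cell is a convex polyhedron. It contains no line, because the drifts affinely span $\R^N$, and so its boundary is connected. The cells cover $\R^N$ and meet only along their boundaries. Hence $\Sigma_t$ is connected, and $\omega(t,\cdot)$ vanishes either everywhere or nowhere on it.

Every ball around a point of $\Sigma_t$ contains points with different unique leaders. This persists at times $s$ near $t$, so the ball meets $\Sigma_s$. Starting from $\omega(0,0)=0$, continuity and propagation now give $\omega(t,\cdot)=0$ on $\Sigma_t$ for all $t\ge0$.

If $\eta$ is not constant, take a pair with $\eta_i\ne\eta_j$ for which $|\mu_i-\mu_j|$ is least. Any third drift in the closed ball with diameter $[\mu_i,\mu_j]$ would give a closer such pair. So $i$ and $j$ are neighbours, contrary to Step 1.

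\smallskip
3.\ Let $N=1$ and $\mu_0<\dots<\mu_n$. Choose $l$ such that $y$ has a leader in $\{0,\dots,l\}$ and another in $\{l+1,\dots,n\}$. Translate the drifts so that $\mu_l=-\mu_{l+1}$. For each $t$ there is a unique $x(t)$ at which both groups contain a leader. This point depends continuously on $t$, and it is constant for large $t$. Propagation gives $\omega(t,x(t))=0$ for $t\ge0$, and Step 1 gives $\eta_l=\eta_{l+1}$. By homogeneity, replacing $\eta$ by a small multiple of $\eta-\eta_l$ preserves the zeros of $\omega$. So assume that $\eta_l=\eta_{l+1}=0$ and, for a contradiction, that $\eta\ne0$.

Let $I$ be the continuation interval in $x$ for the two hypotheses $l$ and $l+1$ with weights $y_l$ and $y_{l+1}$. Let $J\supset\bar I$ be a bounded open interval. For $i\ne l,l+1$, the ratios $\ell_i/\ell_l$ tend to zero in $C^1(J)$ as $t\to\infty$. Since $b_l$ and $b_{l+1}$ are Lipschitz, the sets $O_t\cap J$ and $O_t^\pm\cap J$ are intervals for large $t$, and they converge to $I$. From now on we take $x\in J$ and $t$ large.

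By propagation, $\omega$ vanishes on the closure of $O_t\cap J$. The endpoints of this interval therefore lie outside $O^\pm_t$, so that $O^\pm\subset O$. By \eqref{super} the set $O\setminus O^\pm$ is null. The optimal rule for $y\ell$ is also optimal for $(y+\eta y)\ell$, and it accepts only $l$ or $l+1$. Hence
\[
q:=V((y+\eta y)\ell)-V(y\ell)-\sum_ic_i\eta_iy_i\ell_i=\sum_ih_i\eta_iy_i\ell_i\,\EE_i\tau_{y\ell},
\]
and \eqref{pde} gives $(\partial_t+\frac12\partial_x^2)q=-\one_O\sum_ih_i\eta_iy_i\ell_i$.

Let $r=\min\{|\mu_i|:\eta_i\ne0\}$ and $g(x)=\sum_{|\mu_i|=r}h_i\eta_iy_ie^{\mu_ix}$, so that $g\not\equiv0$. The means $\EE_i\tau_{y\ell}$ converge boundedly to mean exit times from $I$. Thus $e^{r^2t/2}q(t,x)$ converges boundedly to a function $f(x)$ that vanishes off $I$. Passing to the limit in the equation gives $f''-r^2f=-2g\one_I$ in the sense of distributions. Since $f$ has compact support in $J$ and $g''=r^2g$, testing against $g$ gives $\int_Ig^2\,dx=0$. This is a contradiction. \qed

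The next proof uses a probabilistic substitute for Hopf's lemma. It needs no regularity of the boundary.

\stat{Theorem 10 (Strict convexity).}{For simple losses, $b_a(y+y')<b_a(y)+b_a(y')$ whenever $y,y'\in[0,\infty)^n$ are linearly independent. Thus the boundary of $D_a\cap S$ relative to $S$ contains no line segment.}

\pf Otherwise the graph of $b_a$ contains a non-radial segment. Delete the hypotheses that have zero weight at its midpoint; with simple losses they are never accepted. After scaling and shortening the segment, we have $\pi\in S^\circ$ and a non-constant $\eta\in(-1,1)^{n+1}$ such that $\pi$ and $\pi\pm\eta\pi$ lie on the graph. In this proof $K$ may depend on $\pi$, but not on $\eps$.

For small $\eps>0$, let $(\tau,d)$ be the optimal rule for $z=\pi-\eps e_a\in C$, with risk vector $R$. From $z\cdot R\le M_a(z)=M_a(\pi)=V(\pi)$ and \eqref{Ra} we get
\begin{equation}\label{regret}
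\pi\cdot R-V(\pi)\le\eps R_a\le K\eps\,\EE_\pi\tau .
\end{equation}
The same inequality $z\cdot R\le M_a(z)$ gives $\sum_iz_ih_i\EE_i\tau\le\sum_{i\ne a}\pi_ic_i\PP_i(d\ne a)$, so that
\begin{equation}\label{cross}
\PP_\pi(d\ne a)\ge\EE_\pi\tau/K .
\end{equation}

Let $\varPi$ start at $\pi$, let $\sigma$ be its hitting time of $\Sigma$, and put $\rho=\tau\wedge\sigma$. By \eqref{change} and \eqref{sub},
\begin{align*}
\pi\cdot R&\ge\EE_\pi\Big[\int_0^\rho H(\varPi_t)\,dt+V(\varPi_\rho)\Big],\\
V(\pi\pm\eta\pi)&\le\EE_\pi\Big[\int_0^\rho H(\varPi_t\pm\eta\varPi_t)\,dt+V(\varPi_\rho\pm\eta\varPi_\rho)\Big].
\end{align*}
Since $H$ is linear and $w_\eta(\pi)=0$, these inequalities and \eqref{regret} give
\begin{equation}\label{upper}
\EE_\pi w_\eta(\varPi_\rho)\le K\eps\,\EE_\pi\tau .
\end{equation}

On $D_b\setminus\{0\}$ with $b\ne a$, the ratio $c_ay_a/(c_by_b)$ is bounded by a constant less than one. So for small $\eps$, on $\{d\ne a\}$ the index $a$ is not a leader at $\varPi_\tau$, and hence $\sigma\le\tau$. By the inequalities of Markov and Doob,
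\[
\PP_\pi\Big(\tau>T\ \text{ or }\ \sup_{t\le\tau}|B_t|>T\Big)\le(T^{-1}+NT^{-2})\,\EE_\pi\tau .
\]
Fix $T$ so large that this is at most half of the lower bound in \eqref{cross}. Then, with probability at least $\EE_\pi\tau/K$, the point $\varPi_\rho$ lies in a compact subset of $\Sigma\cap S^\circ$ that does not depend on $\eps$. By Lemma 9, $w_\eta$ has a positive minimum on this set. Therefore $\EE_\pi w_\eta(\varPi_\rho)\ge\EE_\pi\tau/K$. As $\EE_\pi\tau>0$, this contradicts \eqref{upper} for small $\eps$. \qed

2.\ In the elliptic case more is true. We use the following consequence of the theorems of Caffarelli \cite{Ca} and of Kinderlehrer and Nirenberg \cite{KN} (see also \cite[Chapter 2]{Fr}).

\begin{quote}
Let $u\ge0$ be a strong solution of $\Delta u=f(x,u)\one(u>0)$, with $f$ analytic and positive. If $\{u=0\}$ has positive lower Lebesgue density at a point of $\partial\{u>0\}$, then near that point $\partial\{u>0\}$ is an analytic hypersurface, and $u$ is smooth up to it from $\{u>0\}$.
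\end{quote}

The idea of applying Hopf's lemma to a second derivative comes from \cite[Section 10]{EPZ}. It is related to the constant rank method of \cite{CF2}.

\stat{Theorem 11.}{Let the drifts be affinely independent and the losses arbitrary. Then $\nabla^2V$ has rank $n$ throughout $C\cap Q^\circ$. At every point of its graph in $Q^\circ$, the function $b_a$ is analytic and $\nabla^2b_a$ has rank $n-1$. Thus all principal curvatures of the stopping surfaces in $S^\circ$ are positive.}

\pf 1.\ We may take $N=n$ and place the origin at the circumcentre of the drifts, so that $|\mu_i|=r$ for all $i$. Then $(s,x)\mapsto e^s\ell(0,x)$ is an analytic diffeomorphism onto $Q^\circ$. By Proposition 4 and Theorem 6, the function $u(x)=(M_a-V)(\ell(0,x))$ satisfies
\[
\Delta u=\big(r^2u+2H(\ell(0,x))\big)\one(u>0)
\]
near the graph of $b_a$. The density condition holds because $b_a$ is Lipschitz. So the graph is an analytic hypersurface, and $b_a$, being Lipschitz, is analytic. Put $\Gamma(y)=b_a(y_{-a})-y_a$. In $C$ near the graph we can write
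\begin{equation}\label{square}
M_a-V=\tfrac12\varrho\,\Gamma^2
\end{equation}
with $\varrho$ smooth up to the graph. We have $\varrho>0$ on the graph, because $\LL(M_a-V)=H>0$.

\smallskip
2.\ Fix a non-constant $\eta\in\R^{n+1}$. With subscripts on $V$ denoting derivatives, let
\[
w(y)=-\sum_{i,j}\eta_i\eta_jy_iy_jV_{ij}(y)\ge0\qquad(y\in C\cap Q^\circ).
\]
The operator $\LL$ commutes with the scalings $y\mapsto y+s\eta y$, and $H$ is linear. Differentiating twice in $s$ therefore gives $\LL w=0$. By the strong maximum principle, on each component $C'$ of $C\cap Q^\circ$ either $w>0$ or $w\equiv0$.

Suppose that $w\equiv0$ on $C'$, and let $\Theta=\sum_j\eta_jy_j\partial_j$. Concavity gives $\Theta V_i=0$ for all $i$. Differentiating in $y_j$ gives $\Theta V_{ij}=-\eta_jV_{ij}$. Since $V_{ij}=V_{ji}$, we obtain
\begin{equation}\label{theta}
(\eta_i-\eta_j)V_{ij}=0,\qquad\Theta(y_iy_jV_{ij})=\eta_i\,y_iy_jV_{ij}.
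\end{equation}
At a boundary point of $C'$ in $Q^\circ$, formula \eqref{square} gives $V_{ij}=-\varrho\,\Gamma_i\Gamma_j$. By the first identity in \eqref{theta}, $\eta_i$ takes a single value $\eta_*$ on the indices with $\Gamma_i\ne0$. Apply $(\Theta-\eta_*)^2$ to the equation $\LL V=-H$. The second identity gives
\[
\tfrac12\sum_{i,j}(\eta_i-\eta_*)^2(\mu_i\cdot\mu_j)\,y_iy_jV_{ij}=-\sum_i(\eta_i-\eta_*)^2h_iy_i .
\]
At the boundary point the left side is zero and the right side is negative. This contradiction shows that $w>0$, which is the claim about $\nabla^2V$.

\smallskip
3.\ Let $y\in Q^\circ$ lie on the graph of $b_a$, and let $\xi=\eta y$ be a non-radial tangent vector at $y$. From \eqref{square} we find
\[
w(y-se_a)=s\,\varrho(y)\,\nabla^2b_a(y_{-a})[\xi_{-a},\xi_{-a}]+O(s^2)\qquad(s\downarrow0).
\]
Thus $w(y)=0$, while $w>0$ and $\LL w=0$ in $C$. Hopf's lemma \cite[Lemma 3.4]{GT}, applied in the variable $x$, shows that the coefficient of $s$ is positive. \qed

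\section{Optimal regularity of the value function}

In this section we consider the $(1,N)$ problem with $N\ge3$. The generator degenerates on the faces of $S$, and we determine how smooth $V$ is up to them.

For $m\ge2$, let $C_m$ be the set of $x\in\R^m$ with $\sum_ix_i=0$ such that $(e^{\mu x_1},\dots,e^{\mu x_m})$ is a continuation point of the $(1,m)$ problem. Let $\Lambda_m$ be the bottom of the Dirichlet spectrum of $-\frac12\Delta$ on $C_m$. It is positive by Lemma 3. Define $\alpha_m>0$ by
\begin{equation}
\gamma_m(\alpha_m)=\Lambda_m,\qquad\text{where}\quad\gamma_m(\alpha)=\tfrac12\mu^2\big((1+\tfrac1m)\alpha^2+2\alpha\big).
\end{equation}

\stat{Theorem 12.}{Let $\alpha_*=\min_{2\le m<N}\alpha_m$ and $\alpha\in(0,1]$. The gradient $\nabla V$ extends to an $\alpha$-H\"older function on $S$ if $\alpha<\alpha_*$, and it does not if $\alpha>\alpha_*$. For $N=3$ we have
\begin{equation}\label{alpha}
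\alpha_*=\frac13\bigg(\sqrt{4+\frac{3\cpi^2}{\log^2\beta}}-2\bigg),\qquad\text{where}\quad\beta-\frac1\beta+2\log\beta=c\mu^2 .
\end{equation}
In particular, for $N=3$ the gradient is Lipschitz when $c\mu^2<2\sinh(\cpi/\sqrt7)+2\cpi/\sqrt7\approx5.35$, and it is not Lipschitz when $c\mu^2$ exceeds this value.}

\pf By \cite[Section 7]{EPZ}, the set $C_2$ is an interval of length $\sqrt2\log\beta/\mu$. So $\Lambda_2=\cpi^2\mu^2/(4\log^2\beta)$, which gives \eqref{alpha}. In Steps 1--4 we assume that $\alpha<\alpha_*$.

\smallskip
1.\ If $y\in D_a$ and $z\in Q$ have coordinate sums in $[\frac12,2]$, then
\begin{equation}\label{quad}
M_a(z)-V(z)\le K|z-y|^2 .
\end{equation}
To see this, regard $u=(M_a-V)/y_a\ge0$ as a function of $\zeta=(\log(y_i/y_a))_{i\ne a}$. By \eqref{pde} it solves an elliptic equation with constant coefficients and right-hand side $\one_CH/y_a$. On $D_a$ all $\zeta_i$ are negative, so the right-hand side is uniformly bounded within a fixed distance of $D_a$. The Harnack inequality with a right-hand side \cite[Theorems 9.20 and 9.22]{GT} then gives $u\le K\,{\rm dist}(\zeta,D_a)^2$ when this distance is at most one. Since $b_a$ is Lipschitz, $z+K|z-y|e_a\in D_a$. For $z\in Q^\circ$ near $y$, this point is within $K|z-y|$ of $z$ in the coordinates $\zeta$. This proves \eqref{quad} for such $z$. The remaining cases follow by continuity and boundedness.

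\smallskip
2.\ Fix $j$. For $p\in S$ with $p_j=0$, put $Z_t=\ell_j(t,X_t)/\sum_ip_i\ell_i(t,X_t)$. We claim that, uniformly in $p$,
\begin{equation}\label{moment}
\EE_p\sup_{t\le\tau_p}Z_t^{1+\alpha}\le K .
\end{equation}
For $t>0$ define
\[
G(t,p)=\EE_p\big[Z_t^{1+\alpha};\tau_p\ge t\big]=\EE\Big[\ell_j^{1+\alpha}\Big(\sum_ip_i\ell_i\Big)^{-\alpha};\tau_p\ge t\Big].
\]
If $p$ is a vertex, then $G=0$. Otherwise let the support $F$ of $p$ have $m\ge2$ elements. The sum $\sum_ip_i\ell_i$ is at least a positive multiple of $\prod_{i\in F}\ell_i^{1/m}$. Under $\PP$ the following three processes are independent: $X^j$, the average of $(X^i)_{i\in F}$, and the vector of deviations from this average. The time $\tau_p$ is the exit time of the third from a translate of $C_m$. Computing the two Gaussian moments gives
\[
G(t,p)\le K(p)\,e^{\gamma_m(\alpha)t}\,\PP(\tau_p\ge t).
\]
By the Cauchy--Schwarz inequality and the $L^2$ bound for the killed semigroup, $\PP(\tau_p\ge t,\,|X_t|\le t^2)\le Kt^{m}e^{-\Lambda_mt}$ for $t\ge2$. The probability $\PP(|X_t|>t^2)$ decays faster than any exponential. Hence $G(t,p)\to0$ as $t\to\infty$, for each $p$.

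Next, $G(t,\cdot)$ is upper semicontinuous. Indeed, $b_a$ is Lipschitz, so from a non-zero point of $D_a$ every small increment of $X$ in a fixed open cone around the $a$-th axis leads into $\{y_a>b_a(y_{-a})\}$. Brownian motion enters this cone immediately after $\tau_p$. So $\limsup_{p'\to p}\tau_{p'}\le\tau_p$ almost surely, and Fatou's lemma applies with the integrable majorant $\ell_j^{1+\alpha}(\min_i\ell_i)^{-\alpha}$.

By compactness there is a measurable function $t(p)>0$, taking finitely many values, with $G(t(p),p)\le\frac12$. Let $\sigma_0=0$ and $\sigma_{q+1}=\sigma_q+t(\varPi_{\sigma_q})$. Since $Z$ is multiplicative, the Markov property gives $\EE_p[Z_{\sigma_q}^{1+\alpha};\tau_p\ge\sigma_q]\le2^{-q}$. The conditional mean of the maximum of $(Z_t/Z_{\sigma_q})^{1+\alpha}$ over $[\sigma_q,\sigma_{q+1}]$ is bounded. Summing over $q$ proves \eqref{moment}.

\smallskip
3.\ For all $\pi\in S^\circ$ we have
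\begin{equation}\label{second}
\EE_\pi(\varPi^j_{\tau_\pi})^2\le K\pi_j^{1+\alpha}.
\end{equation}
Write $y'$ for $y$ with its $j$-th coordinate set to zero. There is $\delta'\in(0,1)$ such that, for $a\ne j$, the conditions $y'\in D_a$ and $y_j\le\delta'\sum_{i\ne j}y_i$ imply $y\in D_a$. If $y_j\le\delta\sum_{i\ne a,j}y_i$, this follows from Theorem 8. If not, then $\sum_{i\ne a}y_i$ is small compared with $y_a$, and it follows from Proposition 2.

Let $p\in S$ be proportional to $\pi'$, and let $\Psi_t=\varPi^j_t/(1-\varPi^j_t)=\Psi_0Z_t$. We may assume that $\Psi_0<\delta'$. Let $\rho$ be the minimum of $\tau_\pi$ and the first time at which $\Psi=\delta'$. By the previous paragraph $\rho\le\tau_p$. On $\mathcal F^X_\rho$ we have $d\PP_\pi/d\PP_p=(1+\Psi_\rho)/(1+\Psi_0)\le2$. So \eqref{moment} gives
\[
\EE_\pi(\varPi^j_{\tau_\pi})^2\le K\,\EE_\pi\Psi_\rho^{1+\alpha}\le K\,\EE_p\Psi_\rho^{1+\alpha}\le K\Psi_0^{1+\alpha},
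\]
and \eqref{second} follows.

\smallskip
4.\ Let $\pi\in S^\circ$ and $|\eta_i|\le\frac12$, and put $\rho=\tau_\pi\wedge\tau_{\pi+\eta\pi}\wedge\tau_{\pi-\eta\pi}$. By \eqref{sub}, $w_\eta(\varPi_{t\wedge\rho})$ is a bounded martingale. At time $\rho$ one of the three points in \eqref{w} lies in some $D_a$, so \eqref{quad} gives $w_\eta(\varPi_\rho)\le K|\eta\varPi_\rho|^2$. Since $(\varPi^j)^2$ is a submartingale, \eqref{second} gives
\[
w_\eta(\pi)\le K\sum_j\eta_j^2\pi_j^{1+\alpha}.
\]
Thus, at points $y\in Q^\circ$ with coordinate sum in $[1,3]$, the second derivative of $-V$ in a direction $\xi$ is at most $K\sum_j\xi_j^2y_j^{\alpha-1}$. Integrating along a segment gives
\[
0\le V(y)+\nabla V(y)\cdot(z-y)-V(z)\le K|z-y|^{1+\alpha}.
\]
For $y,z\in S^\circ$ and $z^*=z+|z-y|e_i$, apply this to the pairs $(y,z)$, $(y,z^*)$ and $(z,z^*)$. The result is $|V_i(y)-V_i(z)|\le K|z-y|^\alpha$, which proves the positive claim.

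\smallskip
5.\ Now let $\alpha>\alpha_m$ for some $m<N$. It is enough to work on a face with $m+1$ hypotheses $F\cup\{j\}$. Choose a smooth bounded domain $\Omega$ with $\bar\Omega\subset C_m$ whose first eigenvalue is $\gamma_m(\alpha')$ for some $\alpha'\in(0,\alpha)$. Let $\phi>0$ be the corresponding eigenfunction. Put
\[
g=\prod_{i\in F}y_i^{1/m},\qquad x_i=\mu^{-1}\log(y_i/g),\qquad f(y)=y_j^{1+\alpha'}g^{-\alpha'}\phi(x).
\]
The computation in Step 2 shows that $\LL f=0$ when $x\in\Omega$. For small $s_0$ the set $\{x\in\bar\Omega,\ y_j\le s_0g\}$ lies in $C$.

By the proof of Theorem 11, the function $w=-y_j^2V_{jj}$ is positive and satisfies $\LL w=0$ on this set when $y_j>0$. Choose $\eps>0$ with $w\ge\eps f$ on the part where $y_j=s_0g$. The same inequality holds when $x\in\partial\Omega$. Until $\varPi$ leaves the set, which it does in finite time, $(w-\eps f)(\varPi)$ is a local martingale that is bounded below. So $w\ge\eps f$ throughout. For $y$ with $y_j=0$ and $x\in\Omega$ we conclude that
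\[
V_j(y+se_j)-V_j(y+2se_j)\ge s^{\alpha'}/K
\]
for small $s$. Hence $\nabla V$ is not $\alpha$-H\"older. \qed

\section{Free-boundary problem}

1.\ We return to arbitrary drifts and losses. Call a family $(A_0,\dots,A_n)$ of closed subsets of $S$ \emph{admissible} if
\begin{itemize}
\item[(i)] each $A_a$ is a neighbourhood of $e_a$ in $S$ and contains no other vertex;
\item[(ii)] all $A_a$ are convex, or the drifts are affinely independent.
\end{itemize}
The sets need not be disjoint, and their traces on the faces of $S$ are not prescribed. We identify subsets of $S$ with the cones they generate and write $A=\bigcup_aA_a$. By Proposition 2 the family $(D_a)$ is admissible. Define
\begin{equation}\label{U}
U_A(\pi)=\EE_\pi\int_0^\infty H(\varPi_t)\,\one(\varPi_t\notin A)\,dt .
\end{equation}
This function is bounded on $S$, because (i) gives
\[
\PP_\pi(\varPi_t\notin A)\le K\sum_{i<j}\EE_\pi\sqrt{\varPi^i_t\varPi^j_t}\le K\sum_{i<j}e^{-|\mu_i-\mu_j|^2t/8}.
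\]

2.\ By Theorems 6 and 7, smooth fit can in general be imposed only in the directions of the noise. We seek an admissible family $(A_a)$ and a continuous homogeneous function $F$ on $Q$. For every $y\in S$, the function $f(t,x)=F(y\ell(t,x))$ is required to have a continuous spatial gradient and to satisfy
\begin{align}
&\heat f=-H(y\ell)&&\text{classically where }y\ell\notin A,\label{f1}\\
&f=M_a(y\ell)&&\text{where }y\ell\in A_a,\label{f2}\\
&\nabla_xf=\nabla_x[M_a(y\ell)]&&\text{where }y\ell\in A_a.\label{f3}
\end{align}
For affinely independent drifts, \eqref{f3} is the usual smooth fit condition. We do not assume that $F$ is concave or that $F\le M$.

\stat{Theorem 13.}{The unique solution to \eqref{f1}--\eqref{f3} is $F=V$ with $A_a=D_a$ for all $a$.}

\pf Proposition 4 shows that $V$ and $(D_a)$ form a solution. We prove that every solution satisfies
\begin{equation}\label{FU}
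F=U_A\quad\text{on }S .
\end{equation}
Uniqueness then follows from \eqref{f2} and the uniqueness part of Theorem 14.

Fix $y$. Let $E_a=\{y\ell\in A_a\}$, and let $\Omega_a$ be the complement of $E_a\cup\dots\cup E_n$, with $\Omega_{n+1}=\R\times\R^N$. We show by induction that $f\in W^{1,2}_{2,\rm loc}(\Omega_a)$ and that
\begin{equation}\label{strong}
\heat f=-H(y\ell)\,\one(y\ell\notin A)\quad\text{almost everywhere on }\Omega_a .
\end{equation}
For $a=0$ this is \eqref{f1}. Assume it for $a$, and let $g=f-M_a(y\ell)$. Both $g$ and $\nabla_xg$ are continuous and vanish on $E_a$.

Take $\chi\in C_c^\infty(\Omega_{a+1})$ and $\psi=(\pm\partial_{x_l}g-\eps)^+$. Then $\chi\psi$ has compact support in $\Omega_a$. There $\partial_{x_l}g$ solves the heat equation with a right-hand side that is the $x_l$-derivative of a function bounded on the support of $\chi$. Testing this equation against $\chi^2\psi$ bounds $\int\chi^2|\nabla_x\psi|^2$ uniformly in $\eps$. Hence $\nabla_x^2g\in L^2_{\rm loc}(\Omega_{a+1})$. The equation now bounds $\partial_t(\pm g-\eps)^+$ in $L^2_{\rm loc}(\Omega_{a+1})$, again uniformly in $\eps$. So $g\in W^{1,2}_{2,\rm loc}(\Omega_{a+1})$, and its derivatives vanish almost everywhere on $E_a$. This completes the induction.

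Thus \eqref{strong} holds on the whole space, and the $L^p$ estimates give $f\in W^{1,2}_{p,\rm loc}$ for all $p<\infty$. The It\^o--Krylov formula \cite[Section 2.10]{Kr} applies. Its localisation can be removed because $|F(y)|\le K|y|$. By \eqref{change} we obtain
\[
F(\pi)=\EE_\pi F(\varPi_t)+\EE_\pi\int_0^tH(\varPi_s)\,\one(\varPi_s\notin A)\,ds .
\]
As $t\to\infty$ we have $F(\varPi_t)\to F(e_\theta)=0$ boundedly. This proves \eqref{FU}. \qed

\section{Nonlinear integral equations}

1.\ For $b=(b_0,\dots,b_n)$ and $y\in Q$, define
\begin{equation}
\mathcal I_b(y)=\sum_{i=0}^nh_iy_i\int_0^\infty\!\!\int_{\R^N}\prod_{j=0}^n\one\Big(y_j\ell_j(t,x)<b_j\big((y\ell(t,x))_{-j}\big)\Big)\,\frac{e^{-|x-\mu_it|^2/2t}}{(2\cpi t)^{N/2}}\,dx\,dt .
\end{equation}
On $S$ this is \eqref{U} for the sets $A_a=\{y_a\ge b_a(y_{-a})\}$.

\stat{Theorem 14 (Existence and uniqueness).}{For arbitrary distinct drifts, costs and losses we have $V=U_D=\mathcal I_b$ on $S$. The family $(D_a)$ is the only admissible family such that
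\begin{equation}\label{seteq}
U_A=M_a\quad\text{on }\partial A_a\qquad(a=0,\dots,n),
\end{equation}
where boundaries are taken relative to $S$. In particular, the optimal stopping boundaries solve the Fredholm system
\begin{equation}\label{fred}
\sum_{i\ne a}c_{ia}y_i=\mathcal I_b(y)\quad\text{whenever }y_a=b_a(y_{-a})\qquad(a=0,\dots,n).
\end{equation}
They are its only solution among continuous, homogeneous, convex functions $[0,\infty)^n\to[0,\infty)$ that are positive on the coordinate axes away from the origin. For affinely independent drifts the word `convex' can be omitted.}

Steps 1, 2 and 4 below follow the scheme of \cite{Pe}; see also \cite{CCMS} for a multidimensional version. Step 3 is where the degeneracy of $\varPi$ is overcome.

\medskip
\pf (I) \emph{Existence.} Identity \eqref{FU} for the solution $(V,(D_a))$ reads $V=U_D$. Since $V=M_a$ on $D_a$, equations \eqref{seteq} and \eqref{fred} follow.

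\smallskip
(II) \emph{Uniqueness.} A solution of \eqref{fred} in the stated class defines an admissible family that satisfies \eqref{seteq}. So let $(A_a)$ be any such family. For every stopping time $\sigma$, the strong Markov property gives
\begin{equation}\label{markov}
U_A(\pi)=\EE_\pi\Big[\int_0^\sigma H(\varPi_t)\,\one(\varPi_t\notin A)\,dt+U_A(\varPi_\sigma)\,\one(\sigma<\infty)\Big].
\end{equation}

1.\ \emph{$U_A=M_a$ on $A_a$.} Start at $\pi\in A_a$, and let $\sigma$ be the entry time into $\partial A_a$. The integral in \eqref{markov} vanishes. On $\{\sigma=\infty\}$ the limit $\varPi_\infty$ is a vertex in $A_a$, hence it is $e_a$, and $M_a(e_a)=0$. So $U_A(\pi)=\EE_\pi M_a(\varPi_\sigma)=M_a(\pi)$.

\smallskip
2.\ \emph{$W:=U_A-V\ge0$.} In \eqref{markov} take the entry time into $A$, which has finite mean. By Step 1 we have $U_A\ge M$ on $A$, so the claim follows from \eqref{osp}.

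\smallskip
3.\ \emph{$D_a\subset A_a$.} Let $G=\{\pi\in S^\circ\mid\pi_a>b_a(\pi_{-a})\}$. This set is open, convex and dense in $D_a\cap S$, and it meets $A_a$ near $e_a$. For $b\ne a$, the non-zero linear function $M_b-M_a$ is non-negative on $G$, and hence positive on $G$.

Suppose that $G\not\subset A_a$. Since $G$ is connected, there is a point $\pi\in G\cap\partial A_a$, and $W(\pi)=0$. Let $\sigma>0$ be the exit time from $G$. Applying \eqref{markov} to $A$ and to $D$ gives
\[
0=\EE_\pi\Big[\int_0^{t\wedge\sigma}H(\varPi_s)\,\one(\varPi_s\notin A)\,ds+W(\varPi_{t\wedge\sigma})\Big].
\]
Both terms are non-negative, so both vanish. As $A$ is closed, on $\{t<\sigma\}$ we have almost surely $\varPi_t\in A_b$ for some $b$, and $W(\varPi_t)=0$. By Step 1 this means that $M_b(\varPi_t)=M_a(\varPi_t)$, which forces $b=a$. Thus
\begin{equation}\label{stay}
\varPi_{t\wedge\sigma}\in A_a\quad\text{for all }t\ge0,\quad\PP_\pi\text{-almost surely.}
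\end{equation}

If the drifts are affinely independent, then $(\log(\varPi^i/\varPi^0))_{i\ge1}$ is a non-degenerate Brownian motion with drift under each $\PP_j$. With positive probability $\varPi$ then reaches the open set $G\setminus A_a$ before leaving $G$. This contradicts \eqref{stay}.

If $A_a$ is convex, take a supporting hyperplane at $\pi$, that is, $\lambda\ne0$ with $\lambda\cdot\pi=0$ and $\lambda\cdot y\ge0$ on $A_a$. By \eqref{stay}, $\lambda\cdot\varPi_{t\wedge\sigma}$ is a non-negative martingale started at zero, so it vanishes. For small $t>0$ it follows that
\[
\sum_i\lambda_i\pi_i\,\ell_i(t,X_t)=0
\]
with positive probability. But the drifts are distinct and all $\pi_i$ are positive. So $x\mapsto\sum_i\lambda_i\pi_i\ell_i(t,x)$ is a non-zero analytic function, and its zero set is Lebesgue null. This is again a contradiction. Hence $G\subset A_a$, and so $D_a\subset A_a$.

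\smallskip
4.\ By Step 3 we have $U_A\le U_D=V$, and so $U_A=V$ by Step 2. Step 1 now gives $V=M_a$ on $A_a$, that is, $A_a\subset D_a$. \qed

In the $(1,3)$ problem, the identity $V=U_D$ is formula (12.23) of \cite{EPZ}. We keep the integral over the whole of $C$. In (12.3) of the arXiv version it is replaced by twice the integral over one half of $C$, which symmetry justifies only for starting points on the diagonal.

\medskip
2.\ We finish by stating the solution in terms of the observed process.

\stat{Corollary 15.}{Let $b$ be the unique solution to \eqref{fred} in the class of Theorem 14, and let $\pi\in S$. The Bayes risk in \eqref{risk} equals $\mathcal I_b(\pi)$. It is optimal to stop at the first time $t$ at which
\begin{equation}
\pi_a\,e^{\mu_a\cdot X_t-|\mu_a|^2t/2}\ \ge\ b_a\Big(\big(\pi_i\,e^{\mu_i\cdot X_t-|\mu_i|^2t/2}\big)_{i\ne a}\Big)
\end{equation}
for some $a$, and then to accept the drift $\mu_a$.}

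\pf By Proposition 2 this time is $\tau_\pi$. It is optimal by Section 4 and Lemma 3. The formula for the risk is contained in Theorem 14. \qed

\end{document}
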